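\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{Optimal two-dimensional optical orthogonal codes\\ of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optical orthogonal codes supply the signature patterns of optical code-division multiple access networks. The size of an optimal two-dimensional $(m\times n,k,1)$-optical orthogonal code was recently determined for $k=3$, while for general $k$ it was known only up to a factor $1-o(1)$. We determine it exactly for every $k\geq3$ and all but finitely many pairs $(m,n)$. The construction represents each difference by one edge of a quasirandom graph, corrects the degrees of this graph, and applies Keevash's decomposition theorem. It also shows that a cyclic Steiner system $S(2,k,v)$ exists for every sufficiently large $v\equiv1,k\pmod{k(k-1)}$.
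\end{abstract}

\section{Introduction}

In an optical code-division multiple access network, a user is identified by a pattern of pulses spread over $m$ wavelengths and $n$ time slots. The patterns must remain distinguishable under cyclic time shifts, and their number limits the number of users \cite{csw,yk}. Write $I_m=\{0,1,\ldots,m-1\}$.

\begin{Definition}
A {\em two-dimensional $(m\times n,k,\lambda)$ optical orthogonal code}, or $2$-D $(m\times n,k,\lambda)$-OOC, is a set $\mathcal C$ of $k$-subsets of $I_m\times\Z_n$, called {\em codewords}, such that $|A\cap(B+\tau)|\leq\lambda$ for all $A,B\in\mathcal C$ and $\tau\in\Z_n$ with $A\neq B$ or $\tau\neq0$. Here $\tau$ is added to the second coordinate.
\end{Definition}

The maximum number of codewords is denoted by $\Phi(m\times n,k,\lambda)$, and a code of this size is \emph{optimal}. We consider $\lambda=1$, where the Johnson bound \cite{yk} reads
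$$\Phi(m\times n,k,1)\leq J(m\times n,k,1):=\left\lfloor\frac mk\left\lfloor\frac{mn-1}{k-1}\right\rfloor\right\rfloor.$$
Weight three was settled for $m=1$ in \cite{bw,csw} and for odd $n$ in \cite{wsy}. Shan, Wang, Chang and Wang completed this case.

\begin{Lemma}[\cite{swcw}]\label{three}
$\Phi(m\times n,3,1)=J(m\times n,3,1)-1$ in the following cases: $n=1$ and $m\equiv5\pmod6$; $n=2$ and $m\equiv5,8\pmod{12}$; $n=4$ and $m\equiv4\pmod6$; $n$ is even and $mn\equiv14,20\pmod{24}$; $n$ is even, $3\mid m$ and $mn\equiv6,12\pmod{24}$. In all other cases the Johnson bound is attained.
\end{Lemma}

For larger weights, exact values are known for special families of parameters. When $m=1$, the Johnson bound is attained for $k=4$ and all $n\neq25$ \cite{zcf,zzcfwz}, and for any $k$ and all large primes $n\equiv1\pmod{k(k-1)}$ \cite{wilson}. When $n=1$, a code is an ordinary packing, and Caro and Yuster proved the following.

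\begin{Lemma}[\cite{cy}]
Let $m$ be sufficiently large in terms of $k$. Then $\Phi(m\times1,k,1)=J(m\times1,k,1)-1$ if $k-1$ divides $m-1$ and $k(k-1)$ does not divide $m(m-1)$. Otherwise the Johnson bound is attained.
\end{Lemma}

To our knowledge, the strongest result for arbitrary $k$, $m$ and $n$ is the following recent theorem of Chee, who also treated $\lambda>1$.

\begin{Lemma}[\cite{chee}]
For fixed $k\geq3$, $\Phi(m\times n,k,1)=(1-o(1))J(m\times n,k,1)$ as $mn\to\infty$.
\end{Lemma}

Our main result gives the exact value. Put $\iota=1$ if $n$ is even and $\iota=0$ if $n$ is odd, and let
\begin{equation}\label{param}
r=\left\lfloor\frac{mn-1-\iota}{k-1}\right\rfloor,\qquad d=mn-1-\iota-(k-1)r,\qquad t=mr-k\left\lfloor\frac{mr}k\right\rfloor .
\end{equation}

\begin{Theorem}\label{main}
For every $k\geq3$ there is a $v_0(k)$ such that, for all positive integers $m,n$ with $mn\geq v_0(k)$,
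$$\Phi(m\times n,k,1)=\left\lfloor\frac mk\left\lfloor\frac{mn-1-\iota}{k-1}\right\rfloor\right\rfloor-\mu,$$
where $\mu=1$ in the following two cases and $\mu=0$ otherwise:
\begin{enumerate}
\item[$(a)$] $d=0$ and $0<tn<k+\iota$;
\item[$(b)$] $d=0$, $k$ is odd, $n$ is even, $tn\in\{0,k+1\}$, and $\lfloor mn/4\rfloor\not\equiv\lfloor tn/4\rfloor\pmod2$.
\end{enumerate}
\end{Theorem}

Only the product $mn$ has to be large, so for each weight only finitely many pairs $(m,n)$ are left. Some such restriction is necessary. The formula fails for $(m,n,k)=(1,25,4)$, and for $(m,n)=(k^2-k+1,1)$ it asserts that a projective plane of order $k-1$ exists. Our $v_0(k)$ is very large, so the theorem does not replace explicit constructions, such as those of \cite{swcw}, for small parameters. Taking $m=1$ gives the one-dimensional case.

\begin{Corollary}\label{oneD}
Let $k\geq3$ and let $n$ be sufficiently large. Then $\Phi(1\times n,k,1)=\lfloor\frac{n-1}{k(k-1)}\rfloor-\delta$, where $\delta=1$ if $k$ is odd, $n\equiv2\pmod{k(k-1)}$ and $n\equiv4,6\pmod8$, and $\delta=0$ otherwise.
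\end{Corollary}

The construction also yields difference families. For a subgroup $G_0$ of a group $G$, a \emph{$(G,G_0,k,1)$-difference family} is a family of $k$-subsets of $G$ whose quotients $x^{-1}y$, with $x\neq y$ in a common member, form a list of the elements of $G\setminus G_0$ without repetition.

\begin{Theorem}\label{families}
Let $k\geq3$, and let $u$ and $v$ be sufficiently large in terms of $k$.
\begin{enumerate}
\item[$(1)$] Every group $G$ of order $v\equiv1\pmod{k(k-1)}$ has a $(G,\{1\},k,1)$-difference family.
\item[$(2)$] For any $g\geq1$, a $(\Z_{gu},u\Z_{gu},k,1)$-difference family exists if and only if $k(k-1)$ divides $g(u-1)$, and $u\equiv0,1\pmod4$ when $k$ is odd and $g\equiv2\pmod4$.
\item[$(3)$] A cyclic Steiner system $S(2,k,v)$ exists whenever $v\equiv1,k\pmod{k(k-1)}$.
\end{enumerate}
\end{Theorem}

Part (1) is due to Wilson \cite{wilson} for elementary abelian groups. Part (2) was proved for $k=3$ in \cite{wxc}; see \cite{zzc,zzcfwz} for $k=4$. Part (3) was known for $k=3$ \cite{pelt} and $k=4$ \cite{zfw}.

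Section 2 describes codes in terms of graphs, and Section 3 proves the upper bound. Section 4 derives two auxiliary results from Keevash's theorem \cite{keevash}. Section 5 contains the main construction. Theorems \ref{main} and \ref{families} are proved in Section 6.

\section{Graph-theoretic description}

Fix $k\geq3$. Let $G$ be a group of order $n$ that is cyclic or has odd order, written multiplicatively unless we specify $G=\Z_n$. Then $G$ has exactly $\iota$ involutions, and each element has at most two square roots. The map $\chi:G\to\Z_2$ that vanishes precisely on the squares is a homomorphism, and it is zero if $n$ is odd.

Let $V=I_m\times G$ and $v=mn$. The group acts by $g(i,x)=(i,gx)$, and the sets $V_i=\{i\}\times G$ are the \emph{rows}. We identify graphs with their edge sets. The word \emph{orbit} always means the orbit $[e]$ of an unordered pair $e$ of points; these orbits are the pure and mixed differences of Bose \cite{bose}, taken up to sign. An orbit is \emph{full} if it has $n$ pairs. A pair fails to have a full orbit exactly when an involution swaps its ends. Thus the pairs with full orbits form a $(v-1-\iota)$-regular graph $K^*$.

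An \emph{invariant graph} is a graph $\Gamma$ on $V$ that is a union of full orbits, and $\|\Gamma\|$ denotes the number of these orbits. A \emph{transversal} of $\Gamma$ is a subgraph with exactly one edge from each of them. For $F\subseteq K^*$ put $[F]=\bigcup_{e\in F}[e]$.

Set $\chi(i,x)=\chi(x)$, and call the orbit $[yz]$ \emph{odd} if $\chi(y)\neq\chi(z)$ and \emph{even} otherwise. This does not depend on the representative. Let $\odd(\Gamma)$ be the number of odd orbits in $\Gamma$.

\begin{Lemma}\label{basic}
Let $F$ be a transversal of an invariant graph $\Gamma$.
\begin{enumerate}
\item[$(1)$] Every $y\in V_i$ has $\deg_\Gamma(y)=\sum_{w\in V_i}\deg_F(w)$.
\item[$(2)$] $\odd(\Gamma)\equiv\sum_{w\in V}\chi(w)\deg_F(w)\pmod2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $e\in F$ the $n$ pairs $ge$ are distinct, and for each end $w\in V_i$ of $e$ exactly one $g$ satisfies $gw=y$. This gives (1). In (2), both sides are congruent to $\sum_{yz\in F}(\chi(y)+\chi(z))$.
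\end{proof}

In particular, a full orbit has maximum degree at most two.

\begin{Lemma}\label{collision}
For distinct $y,y'\in V$, at most two points $z\notin\{y,y'\}$ satisfy $[yz]=[y'z]$.
\end{Lemma}

\begin{proof}
Suppose that $g\{y,z\}=\{y',z\}$. Since $g\neq1$, we have $gz\neq z$. Hence $z=gy$ and $y'=g^2y$, and the second equation has at most two solutions $g$.
\end{proof}

\begin{Definition}
Let $\Gamma$ be an invariant graph. A {\em $(\Gamma,k)$-difference family}, or $(\Gamma,k)$-DF, is a family of $k$-subsets of $V$ whose pairs, listed with multiplicity, form a transversal of $\Gamma$. We call $\Gamma$ {\em admissible} if
\begin{enumerate}
\item[$(A1)$] every degree of $\Gamma$ is divisible by $k-1$;
\item[$(A2)$] $\|\Gamma\|$ is divisible by $\binom k2$;
\item[$(A3)$] $\odd(\Gamma)$ is even when $k$ is odd.
\end{enumerate}
\end{Definition}

A $(\Gamma,k)$-DF has $\|\Gamma\|/\binom k2$ members. Admissibility is preserved by edge-disjoint unions and by deleting an admissible subgraph.

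\begin{Lemma}\label{necessary}
If a $(\Gamma,k)$-DF exists, then $\Gamma$ is admissible.
\end{Lemma}

\begin{proof}
$\Gamma$ is an edge-disjoint union of invariant graphs that have $K_k$ as a transversal. Each of them is admissible by Lemma \ref{basic}.
\end{proof}

When $G=\Z_n$, the correlation condition with $\lambda=1$ says that the pairs inside codewords have full and pairwise distinct orbits. Thus a $2$-D $(m\times n,k,1)$-OOC is the same as a $(K^*\setminus L,k)$-DF for some invariant graph $L$, called its \emph{leave}.

A \emph{$K_k$-decomposition} of a graph is a partition of its edges into copies of $K_k$. The following immediate observation is a form of the classical device of breaking up a base block by a design.

\begin{Construction}\label{breakup}
If some transversal of $\Gamma$ has a $K_k$-decomposition, then the vertex sets of the cliques form a $(\Gamma,k)$-DF.
\end{Construction}

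\section{Improved upper bounds}

In this section $G=\Z_n$, and $r,d,t,\mu$ are as in \eqref{param} and Theorem \ref{main}. The parity argument extends those given for $k=3$ in \cite[Section 3]{swcw}.

\begin{Lemma}\label{parity}
If $n$ is even, then $\odd(K^*)\equiv\lfloor mn/4\rfloor\pmod2$.
\end{Lemma}

\begin{proof}
There are $n/2$ odd orbits between two rows and $\lfloor n/4\rfloor$ full odd orbits inside a row. So $\odd(K^*)=\binom m2\frac n2+m\lfloor n/4\rfloor$, which settles the case $4\mid n$. If $n\equiv2\pmod4$, use $\binom m2\equiv\lfloor m/2\rfloor\pmod2$ and $\lfloor mn/4\rfloor=\lfloor m/2\rfloor+m\lfloor n/4\rfloor$.
\end{proof}

\begin{Lemma}\label{upper}
For all positive integers $m$ and $n$, $\Phi(m\times n,k,1)\leq\lfloor mr/k\rfloor-\mu$.
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be a code with leave $L$, and put $r_i=\sum_{C\in\mathcal C}|C\cap V_i|$. By Lemma \ref{basic}, the points of $V_i$ have degree $(k-1)r_i$ in $K^*\setminus L$. Hence $t_i:=r-r_i\geq0$, these points have degree $d+(k-1)t_i$ in $L$, and $\sum_it_i=mr-k|\mathcal C|$. In particular $|\mathcal C|\leq\lfloor mr/k\rfloor$.

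Suppose that equality holds and $d=0$. We show that neither (a) nor (b) holds. We have $\sum_it_i=t$, and all edges of $L$ lie within the $j\leq t$ rows with $t_i>0$. If $t>0$, then a point $y$ of these rows satisfies
$$k-1\leq\deg_L(y)\leq jn-1-\iota\leq tn-1-\iota,$$
which excludes (a).

Now let $k$ be odd, $n$ even and $tn\in\{0,k+1\}$. If $t=0$, then $L$ is empty. If $tn=k+1$, then equality holds throughout the display, so $L$ consists of all edges of $K^*$ within $t$ rows. In both cases Lemma \ref{parity} gives
$$\odd(K^*\setminus L)\equiv\lfloor mn/4\rfloor-\lfloor tn/4\rfloor\pmod2.$$
The left side is even by Lemma \ref{necessary}, which excludes (b).
\end{proof}

\begin{Example}
For $k=3$ we have $\lfloor mr/3\rfloor=J(m\times n,3,1)$. Case $(a)$ gives the first family in Lemma \ref{three}, case $(b)$ with $tn=4$ gives the second and third, and case $(b)$ with $t=0$ gives the last two. For $k=4$, we have $\mu=1$ only when $n=1$ and $m\equiv7,10\pmod{12}$.
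\end{Example}

\section{Auxiliary decompositions}

No group is involved in this section. A graph is \emph{$K_k$-divisible} if $k-1$ divides all its degrees and $\binom k2$ divides its number of edges.

\subsection{Typical graphs}

We use the graph case of Keevash's theorem on extendable and regular hypergraphs, with an exact fractional decomposition.

\begin{Theorem}[{\cite[Theorem 1.10]{keevash}}]\label{keevash}
There are $\alpha_0\in(0,1)$ and integers $h_0,N_0$, depending only on $k$, with the following property. A $K_k$-divisible graph $H$ on $N>N_0$ vertices has a $K_k$-decomposition if, for some $\omega$ with $N^{-\alpha_0}<\omega<1$,
\begin{enumerate}
\item[$(1)$] for every graph $T$ on at most $h_0$ vertices and every $R\subseteq V(T)$, each injection $R\to V(H)$ has at least $\omega N^{|V(T)\setminus R|}$ injective extensions to $V(T)$ that send all edges of $T$ not inside $R$ to edges of $H$; and
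\item[$(2)$] the copies of $K_k$ in $H$ can be given weights in $[\omega N^{2-k},\omega^{-1}N^{2-k}]$ so that the copies containing any given edge have total weight $1$.
\end{enumerate}
\end{Theorem}

Put $h=\max\{h_0,k+2\}$. A graph on $N$ vertices is \emph{$(\xi,p)$-typical} if every set $A$ of at most $h$ vertices has $(1\pm\xi)p^{|A|}N$ common neighbours. Unlike in \cite[Theorem 1.4]{keevash}, we need an error $\xi$ that does not shrink with $p$. We obtain it by the weight correction technique of \cite{bklmo,gklo}.

\begin{Lemma}\label{typical}
There are $\xi,\alpha>0$, depending only on $k$, such that for large $N$ and $N^{-\alpha}\leq p\leq1$, every $K_k$-divisible $(\xi,p)$-typical graph $H$ on $N$ vertices has a $K_k$-decomposition.
\end{Lemma}

\begin{proof}
Let $\alpha=\alpha_0/(4h^2)$, $\omega=N^{-\alpha_0/2}$ and $\xi\leq1/2$. Then $p^{h^2}\geq N^{-\alpha_0/4}$. The implied constants below do not depend on $\xi$.

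To check (1), embed the vertices of $V(T)\setminus R$ in turn. A vertex with $j$ neighbours already embedded has at least $p^jN/2-h\geq p^jN/4$ possible images. This suffices, since $4^{-h}p^{h^2}\geq\omega$.

To check (2), let $D_e$ be the number of copies of $K_k$ containing the edge $e$, and let $\mathcal J_e$ be the set of copies of $K_{k+2}$ containing $e$. Put $D=p^{\binom k2-1}N^{k-2}/(k-2)!$. Counting vertex by vertex gives
$$D_e=(1+O(\xi))D,\qquad|\mathcal J_e|=\Theta(Dp^{2k+1}N^2),$$
and shows that each $K_k$ lies in $O(p^{2k+1}N^2)$ copies of $K_{k+2}$.

The inclusion matrix of the $2$-subsets against the $k$-subsets of a $(k+2)$-set is invertible. Indeed, after complementing the $k$-subsets it is the adjacency matrix of a Kneser graph, with eigenvalues $\binom k2$, $1-k$ and $1$. So for $J\in\mathcal J_e$ there are weights $\psi_{e,J}(Q)=O(1)$ on the copies $Q$ of $K_k$, zero unless $Q\subseteq J$, with total $1$ on $e$ and total $0$ on every other edge. Give $Q$ the weight
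$$\frac1D+\sum_{e\in H}\frac{1-D_e/D}{|\mathcal J_e|}\sum_{J\in\mathcal J_e}\psi_{e,J}(Q).$$
The total on an edge $e$ is $D_e/D+(1-D_e/D)=1$. For fixed $Q$, only $O(p^{2k+1}N^2)$ pairs $(e,J)$ contribute, so the double sum is $O(\xi/D)$. If $\xi$ is small enough, all weights therefore lie in $[1/(2D),2/D]$. For large $N$, this interval is contained in $[\omega N^{2-k},\omega^{-1}N^{2-k}]$.
\end{proof}

\subsection{Switchers}

The next lemma supplies a variant of the transformers of Barber, K\"uhn, Lo and Osthus \cite{bklo}.

\begin{Lemma}\label{switcher}
There is an $M=M(k)$ with the following property. Let $F$ and $F'$ be graphs on the same set $X$, with $|X|\leq10$ and $\deg_F=\deg_{F'}$. Then there is a graph $B$ on $M$ vertices, containing $X$ as an independent set, such that both $B\cup F$ and $B\cup F'$ have $K_k$-decompositions.
\end{Lemma}

\begin{proof}
Take a large $M\equiv1\pmod{k(k-1)}$. By Lemma \ref{typical} with $p=1$, $K_M$ has a $K_k$-decomposition. Place the points of $X$ in $K_M$ one at a time so that no clique of the decomposition contains three of them; each step excludes at most $36k$ vertices.

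Let $C$ be the union of the cliques that contain a pair of $X$ not in $F$. Then $C\cap F=\emptyset$, and $X$ is independent in $B=K_M\setminus(C\cup F)$. The remaining cliques decompose $B\cup F$. The graph $B\cup F'$ has the same degrees as $B\cup F$, so it is $K_k$-divisible. It misses at most $45\binom k2$ edges of $K_M$, so Lemma \ref{typical} with $p=1$ decomposes it.
\end{proof}

\section{Constructions for $(\Gamma,k)$-difference families}

This section proves the converse of Lemma \ref{necessary} for dense graphs.

\begin{Theorem}\label{dense}
For every $k\geq3$ there are $\eps>0$ and $v_1$ with the following property. Let $G$ be cyclic or of odd order, and let $v=m|G|\geq v_1$. Then every admissible invariant graph $\Gamma$ on $I_m\times G$ with minimum degree at least $(1-\eps)v$ has a $(\Gamma,k)$-DF.
\end{Theorem}

A transversal of $\Gamma$ has density only about $1/n$ on $V$, which is in general far too small for Lemma \ref{typical}. We therefore choose all its edges inside a smaller set $W$, on which it is dense enough. We then make its degrees divisible by $k-1$, using switchers that are set aside beforehand.

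Let $h,\xi,\alpha,M$ be as in Section 4, and put $\gamma=\min\{\alpha/4,1/(100h)\}$. Take $\eps$ sufficiently small in terms of $k$, and then $v$ sufficiently large. Constants in $O(\cdot)$ depend on $k$ but not on $\eps$. Fix $\Gamma$ as in the theorem and define
$$\sigma=\min\{1,v^\gamma/\sqrt n\},\qquad s=\sigma n,\qquad p=\frac1{\sigma^2n}.$$
Since $n\leq v$, we have
\begin{equation}\label{sizes}
v^{-2\gamma}\leq p\leq1,\qquad1\leq s\leq v^{1/2+\gamma}\leq\sigma v=ms.
\end{equation}
When $n$ is even, fix a generator $\theta$ of $G$.

\subsection{A typical transversal}

\begin{Lemma}\label{random}
There are a set $W\subseteq V$ and a transversal $H$ of $\Gamma$ with vertex set $W$ such that
\begin{enumerate}
\item[$(1)$] $|W\cap V_i|=(1\pm\eps)s$ for every $i\in I_m$;
\item[$(2)$] if $n$ is even, each row $V_i$ has a point $a_i$ with $a_i,\theta a_i\in W$;
\item[$(3)$] $H$ is $(\xi/2,p)$-typical.
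\end{enumerate}
\end{Lemma}

\begin{proof}
Put each point of $V$ in $W$ independently with probability $\sigma$. We claim that, with positive probability, (1) holds together with the following:
\begin{enumerate}
\item[(i)] every full orbit has $(1\pm\eps)/p$ edges inside $W$;
\item[(ii)] for every $y\in V$, at most $2\eps\sigma v$ points of $W$ are not neighbours of $y$ in $\Gamma$.
\end{enumerate}
This is clear if $\sigma=1$. Otherwise $s\geq1/p=v^{2\gamma}$. The counts in (1) and (ii) are binomial, with means $s$ and at most $\eps\sigma v$. A full orbit splits into three matchings, so the count in (i) is a sum of three binomial variables whose means add up to $1/p$. Apply Chernoff's inequality, allowing a deviation of $\eps/(3p)$ for each of these three. Each of the $O(v^2)$ requirements then fails with probability at most $6\exp(-cv^{2\gamma})$, where $c=c(\eps)>0$. The claim follows.

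Fix such a set $W$ and put $N=|W|$. By (1) and \eqref{sizes}, $N=(1\pm\eps)ms\geq\sqrt v$. If $n=2$, then $W=V$ and (2) is clear. For even $n>2$, (2) follows from (i) for the orbit of $\{y,\theta y\}$, where $y\in V_i$.

Form $H$ by choosing from each orbit of $\Gamma$, independently and uniformly, one edge inside $W$. By (i), each edge of $\Gamma$ inside $W$ is chosen with probability $(1+O(\eps))p$. Let $A\subseteq W$ with $1\leq|A|\leq h$, and let $Y_A$ count its common neighbours in $H$. By (ii) and Lemma \ref{collision}, for all but $O(\eps N)$ points $u\in W$ the pairs $uw$, $w\in A$, are edges of $\Gamma$ in distinct orbits. Such a point is a common neighbour with probability $(1+O(\eps))p^{|A|}$, and no other point can be one. Thus
$$\mathbb EY_A=(1+O(\eps))p^{|A|}N.$$

The variable $Y_A$ depends on at most $hN$ choices, and altering one choice changes it by at most $1$. By the bounded differences inequality \cite{mcd},
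$$\Pr\big(|Y_A-\mathbb EY_A|>\eps p^hN\big)\leq2\exp(-2\eps^2p^{2h}N/h).$$
Since $p^{2h}N\geq v^{1/2-4\gamma h}\geq v^{2/5}$, a union bound over the $O(v^h)$ sets $A$ shows that (3) holds for some choice of $H$.
\end{proof}

For the rest of the section, fix $W$, $H$ and the points $a_i$, and keep the notation $N=|W|$.

\subsection{Shifts}

Let $\Lambda$ be the group of functions $f:W\to\Z_{k-1}$ that sum to zero on each $W\cap V_i$ and, when $k$ is odd, satisfy $\sum_w\chi(w)f(w)\equiv0\pmod2$. By Lemma \ref{basic}, if an admissible graph has a transversal on $W$, then the degree function of this transversal, reduced modulo $k-1$, lies in $\Lambda$. We now choose generators of $\Lambda$ that are spread evenly over $W$. Degrees are corrected in a similar spirit by the parity graphs of \cite{bklo} and the shifters of \cite{gklo}.

A \emph{shift} is a triple $S=(a,b,g)\in V\times V\times G$. Its \emph{vector} is
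$$\beta_S=\one_{ga}-\one_a+\one_{gb}-\one_b,$$
where $\one_y$ is the indicator function of the point $y$. We use two types of shifts.
\begin{itemize}
\item Type 1. For each $i\in I_m$ and $c\in\Z_2$, list the points $w\in W\cap V_i$ with $\chi(w)=c$ in any order. For consecutive points $w,w'$ of a list, choose $g$ with $w'=g^2w$ and take the shift $(w,gw,g)$. Its vector is $\one_{w'}-\one_w$, and it has one \emph{terminal pair}, $(w,w')$. The point $gw$ need not lie in $W$.
\item Type 2, only for even $n$. Take $(a_i,a_j,\theta)$ for $j=i+1\leq m-1$ and for $i=j=0$. Its vector is $\delta_i+\delta_j$, where $\delta_i=\one_{\theta a_i}-\one_{a_i}$. It has two terminal pairs, $(a_i,\theta a_i)$ and $(a_j,\theta a_j)$, counted separately even if $i=j$.
\end{itemize}
In both types, $\beta_S$ is the sum of $\one_{w'}-\one_w$ over the terminal pairs $(w,w')$ of $S$. Let $\mathcal S$ consist of $k-2$ copies of each of these shifts, regarded as distinct. Then $|\mathcal S|\leq kN$, and each point of $W$ occurs in at most $5k$ terminal pairs.

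\begin{Lemma}\label{generate}
Every $f\in\Lambda$ is congruent modulo $k-1$ to $\sum_{S\in\mathcal T}\beta_S$ for some $\mathcal T\subseteq\mathcal S$.
\end{Lemma}

\begin{proof}
The vectors $\beta_S$ lie in $\Lambda$, and each is available $k-2$ times, so it suffices to show that they generate $\Lambda$. By subtracting vectors of Type 1, we can make $f$ vanish outside one prescribed point of each nonempty list. If $n$ is odd, each row has only one such list, and so $f$ is now zero.

If $n$ is even, prescribe the points $a_i$ and $\theta a_i$. Then $f$ becomes a combination of $\delta_0,\ldots,\delta_{m-1}$. Subtracting multiples of the vectors $\delta_i+\delta_{i+1}$ reduces it to $c\delta_0$. If $k$ is odd, then $c$ is even because $c\delta_0\in\Lambda$. If $k$ is even, then $2$ is invertible modulo $k-1$. In either case $c\delta_0$ is a multiple of $2\delta_0$, the vector of $(a_0,a_0,\theta)$.
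\end{proof}

\subsection{Realizing the shifts}

\begin{Lemma}\label{embed}
There are edge sets $E_S,E'_S\subseteq H$ and invariant graphs $A_S\subseteq\Gamma$, for $S\in\mathcal S$, such that
\begin{enumerate}
\item[$(1)$] the $3|\mathcal S|$ graphs $A_S$, $[E_S]$, $[E'_S]$ are pairwise edge-disjoint;
\item[$(2)$] $|E_S|=|E'_S|$ and $\deg_{E'_S}-\deg_{E_S}=\beta_S$;
\item[$(3)$] an $(A_S\cup[E_S],k)$-DF and an $(A_S\cup[E'_S],k)$-DF both exist;
\item[$(4)$] each point of $W$ is on at most $2N^{3/4}$ edges of $H$ that belong to the graphs in $(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\ell=\lceil v^{1/20}\rceil$. By \eqref{sizes}, $\ell s=O(v^{0.56})$.

\emph{Step 1: the sets $E_S$ and $E'_S$.} Go through all terminal pairs $(w,w')$ of all $S\in\mathcal S$. For each, choose a common neighbour $u$ of $w$ and $w'$ in $H$, called a \emph{centre} of $S$. Put $uw$ in $E_S$ and $uw'$ in $E'_S$. We require that no edge is chosen twice and that no point is a centre more than $\ell$ times. Every point is then on $O(\ell)$ chosen edges, so the requirements exclude $O(\ell+N/\ell)$ candidates for $u$. There are at least $p^2N/2\geq v^{-1/25}N/2$ candidates, so a choice is always possible. This gives (2).

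\emph{Step 2: the graph $A_S$ for one shift.} Let $S=(a,b,g)$. We will choose two points $z_1,z_2$ and use the edges $P=\{az_1,z_1z_2,z_2b\}$. Put
$$F=E_S\cup\{g(az_1),\ z_1z_2,\ g(z_2b)\},\qquad F'=E'_S\cup\{az_1,\ g(z_1z_2),\ z_2b\}.$$
All these edges lie in the set $X$ consisting of $a,b,z_1,z_2$, their images under $g$, and the centres of $S$. Thus $|X|\leq10$. Suppose that the edges of $P\cup E_S\cup E'_S$ lie in distinct orbits of $\Gamma$. Then no edge is repeated in $F$ or in $F'$. The contributions of $z_1,z_2,gz_1,gz_2$ cancel, and
$$\deg_F-\deg_{F'}=-\beta_S+(\one_{ga}+\one_{gb}-\one_a-\one_b)=0.$$

Take $B$ from Lemma \ref{switcher}. We will place its vertices outside $X$ at distinct points of $V\setminus X$, so that all edges of $B\cup P\cup E_S\cup E'_S$ lie in distinct orbits of $\Gamma$. Put $A_S=[B\cup P]$. Then $B\cup F$ and $B\cup F'$ are transversals of $A_S\cup[E_S]$ and $A_S\cup[E'_S]$, and Construction \ref{breakup} gives (3).

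Call $z_1,z_2$ and the vertices of $B$ outside $X$ the \emph{new points}, and call the edges of $B\cup P$ the \emph{new edges}. We choose the new points one at a time, beginning with $z_1$ and $z_2$. Since $X$ is independent in $B$, each new edge joins a new point to a point determined before it.

\emph{Step 3: choosing the new points.} Treat the shifts in turn. Let $\mathcal U$ be the set of orbits used so far, starting with those of Step 1. Each shift adds $O(1)$ orbits, so $|\mathcal U|=O(N)$ throughout. The \emph{load} of a row is the number of orbits in $\mathcal U$ whose edges meet it. The \emph{load} of a point $w\in W$ is the number of edges of $H$ at $w$ whose orbits are in $\mathcal U$. It is at most the load of the row of $w$.

Before treating a shift, call a row \emph{heavy} if its load is at least $\ell s$, and call a point \emph{heavy} if its load is at least $N^{3/4}$. Call an orbit \emph{forbidden} if it is in $\mathcal U$ or contains an edge of $H$ at a heavy point. We impose two further rules: new points avoid heavy rows, and new edges avoid forbidden orbits.

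These rules give (1). They also give (4), since point loads are $O(\ell)$ after Step 1, grow by $O(1)$ per shift, and stop growing once they reach $N^{3/4}$. Row loads are $O(\ell s)$ after Step 1. The load of a heavy row grows only if the row contains $a$, $b$ or a centre of the current shift, because $y$ and $gy$ always share a row. For a given row this happens $O(\ell s)$ times. Hence all row loads remain $O(\ell s)$.

It remains to show that, if the rules have been obeyed so far, they can be obeyed for the next shift. There are $O(N/(\ell s))=O(m/\ell)$ heavy rows, and they contain $O(v/\ell)$ points. There are $O(N^{1/4})$ heavy points, and they forbid $O(N^{5/4})$ orbits. If there is any heavy point, then comparison with the load of its row gives $N^{3/4}=O(\ell s)$, and so
$$N^{5/4}=O\big((\ell s)^{5/3}\big)=O(v^{0.94}).$$
Thus in every case only $O(v^{0.94})$ forbidden orbits meet a given row. It follows that, for each $y\in V$, all but at most $2\eps v$ points $z$ give an edge $yz$ of $\Gamma$ whose orbit is not forbidden.

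Each new point must be joined to at most $M$ earlier points. Requiring it to differ from the earlier points of this shift, and requiring the new edges of this shift to have distinct orbits, excludes $O(1)$ further choices. Here we use Lemma \ref{collision} and the fact that orbits have maximum degree at most two. At least
$$v-2M\eps v-O(v/\ell)-O(1)>0$$
choices remain, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Take the graphs of Lemma \ref{embed}. Let $\Gamma_0$ be obtained from $\Gamma$ by deleting $A_S\cup[E'_S]$ for every $S\in\mathcal S$. By Lemma \ref{necessary}, $\Gamma_0$ is admissible. Its transversal $H_0=H\cap\Gamma_0$ contains every $E_S$ and is disjoint from every $E'_S$. The number of edges of $H_0$ is divisible by $\binom k2$, and $\deg_{H_0}$ modulo $k-1$ lies in $\Lambda$. By Lemma \ref{generate}, there is $\mathcal T\subseteq\mathcal S$ with
$$\deg_{H_0}+\sum_{S\in\mathcal T}\beta_S\equiv0\pmod{k-1}.$$
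Form $H_1\subseteq H$ from $H_0$ by replacing $E_S$ with $E'_S$ for each $S\in\mathcal T$. By Lemma \ref{embed}(2), $H_1$ is $K_k$-divisible.

The graph $H\setminus H_1$ has maximum degree at most $2N^{3/4}$, whereas $p^hN\geq N^{1-4\gamma h}\geq N^{24/25}$. Hence $H_1$ is $(\xi,p)$-typical. Also $p\geq N^{-4\gamma}\geq N^{-\alpha}$. By Lemma \ref{typical} and Construction \ref{breakup}, an $([H_1],k)$-DF exists.

Finally, $\Gamma$ is the edge-disjoint union of $[H_1]$, the graphs $A_S\cup[E_S]$ with $S\in\mathcal T$, and the graphs $A_S\cup[E'_S]$ with $S\notin\mathcal T$. The union of their difference families is a $(\Gamma,k)$-DF.
\end{proof}

\section{Main results}

\subsection{Optimal leaves}

As Caro and Yuster \cite{cy} did for $n=1$, we construct the leave first and then decompose its complement. Let $G=\Z_n$, let $r,d,t,\mu$ be as in Section 1, and put $q=t+k\mu<2k$.

\begin{Lemma}\label{leave}
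If $mn$ is sufficiently large, there are integers $t_i\geq0$ with $\sum_{i\in I_m}t_i=q$ and an invariant graph $L$ such that
\begin{enumerate}
\item[$(1)$] the points of $V_i$ have degree $d+(k-1)t_i$ in $L$;
\item[$(2)$] $\odd(L)\equiv\lfloor mn/4\rfloor\pmod2$ when $k$ is odd and $n$ is even.
\end{enumerate}
\end{Lemma}

\begin{proof}
For any choice of the $t_i$, the $m$ prescribed degrees are less than $2k^2$. Their sum is even, since
\begin{equation}\label{even}
md+(k-1)q=2\|K^*\|-k(k-1)\big(\lfloor mr/k\rfloor-\mu\big).
\end{equation}
For even $n$, call $L$ \emph{flexible} if one of its orbits can be exchanged for a full orbit outside $L$ that joins the same rows and has the opposite parity. Such an exchange preserves all degrees. So if a flexible graph satisfies (1), then (2) can be arranged as well.

If $d=q=0$, take $L$ empty. Here $t=\mu=0$, and (2) holds because (b) fails. Otherwise we distinguish three cases. In the last two, $m$ is large.

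\emph{Case 1: $n\geq10k^2$.} Let $t_0=q$ and $t_i=0$ for $i>0$. By pairing half-edges arbitrarily, form a nonempty multigraph on $I_m$, with loops allowed, that has the prescribed degrees. Between any two rows, and inside any row, there are more than $2k^2$ full orbits. If $n$ is even, there are at least $n/4-1>2k^2$ of each parity. Replace the edges and loops by distinct full orbits joining the corresponding rows. The resulting graph satisfies (1), and it is flexible if $n$ is even.

\emph{Case 2: $n<10k^2$ and $d>0$.} Let $t_i=1$ for $i<q$ and $t_i=0$ otherwise. The prescribed degrees lie between $1$ and $2k$. For large $m$ we have $2kj\leq j(j-1)+(m-j)$ whenever $1\leq j\leq m$. So the Erd\H os--Gallai criterion \cite{eg} gives a simple graph on $I_m$ with these degrees. Replace each edge by any orbit joining the corresponding rows. Again the result satisfies (1), and it is flexible if $n$ is even.

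\emph{Case 3: $n<10k^2$, $d=0$ and $q>0$.} Take the $t_i$ as in Case 2. We need a graph that is $(k-1)$-regular on the first $q$ rows. We have $qn\geq k+\iota$: if $\mu=0$ this holds because (a) fails, and if $\mu=1$ it holds because $q\geq k$.

If $qn=k+\iota$, take all edges of $K^*$ within these rows. When $k$ is odd and $n$ is even, we have $q<k$, so $\mu=0$ and $tn=k+1$. Then (2) follows from Lemma \ref{parity} and the failure of (b).

Now let $qn>k+\iota$. Identify the first $q$ rows with $\Z_{qn}$ by $(i,x)\mapsto i+qx$, so that $G$ acts by adding multiples of $q$. For $1\leq c<qn/2$, the pairs with difference $\pm c$ form an invariant graph $Z_c$. These graphs are edge-disjoint and $2$-regular on $\Z_{qn}$.
\begin{itemize}
\item If $k$ is even, then $q$ is even by \eqref{even}, and $qn\geq k+2$. Take $Z_2\cup\cdots\cup Z_{k/2}$ together with the perfect matching of pairs $\{2j,2j+1\}$, which is invariant because $q$ is even.
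\item If $k$ and $n$ are odd, take $Z_1\cup\cdots\cup Z_{(k-1)/2}$.
\item If $k$ is odd and $n$ is even, then $qn\geq k+3\geq6$, so there are at least $(k+1)/2$ graphs $Z_c$. We have $2\leq q+1\leq qn-2$. Also $q+1\neq qn/2$, since equality would force $(q,n)=(1,4)$. Thus $\{0,q+1\}\in Z_c$ for some $c\neq1$. Take $(k-1)/2$ of the graphs, including $Z_1$ but not this $Z_c$. Their union is flexible, since the orbit of $\{0,1\}$ can be exchanged for that of $\{0,q+1\}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Codes and difference families}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma \ref{upper}. For the lower bound, take $L$ from Lemma \ref{leave} and put $\Gamma=K^*\setminus L$. The points of $V_i$ have degree $(k-1)(r-t_i)\geq mn-2-2k^2$ in $\Gamma$, and
$$\|\Gamma\|=\frac{(k-1)(mr-q)}2=\binom k2\left(\left\lfloor\frac{mr}k\right\rfloor-\mu\right).$$
Thus (A1) and (A2) hold. Condition (A3) is trivial for odd $n$, and for even $n$ it follows from Lemmas \ref{parity} and \ref{leave}(2). Theorem \ref{dense} gives a $(\Gamma,k)$-DF, which is a $2$-D $(m\times n,k,1)$-OOC with $\lfloor mr/k\rfloor-\mu$ codewords.
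\end{proof}

\begin{proof}[Proof of Corollary \ref{oneD}]
For $m=1$ we have $\lfloor r/k\rfloor=\lfloor\frac{n-1-\iota}{k(k-1)}\rfloor=\lfloor\frac{n-1}{k(k-1)}\rfloor$, as $k(k-1)$ is even. For $n>k+1$, case (a) cannot occur and case (b) requires $t=0$. For even $n$, the condition $d=t=0$ means $n\equiv2\pmod{k(k-1)}$, and $\lfloor n/4\rfloor$ is odd exactly when $n\equiv4,6\pmod8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Take $m=1$. The orbit of $\{x,y\}$ then corresponds to the set $\{x^{-1}y,y^{-1}x\}$.

(1) The order of $G$ is odd, so $K^*$ is the complete graph on $G$. It is admissible, and Theorem \ref{dense} applies.

(2) Counting differences shows that $k(k-1)$ must divide $g(u-1)$, so assume this. If $g$ is odd, then so is $u$. Hence $\Z_{gu}$ has no involution outside $u\Z_{gu}$. The pairs with difference outside this subgroup therefore form an invariant graph $\Gamma$. It has degree $g(u-1)=(1-1/u)gu$ and satisfies (A1) and (A2). If $g$ is odd, then $\odd(\Gamma)=0$. If $g$ is even, then $g\lfloor u/2\rfloor$ odd residues lie outside the subgroup, so $\odd(\Gamma)=\frac g2\lfloor u/2\rfloor$. This is odd exactly when $g\equiv2\pmod4$ and $u\equiv2,3\pmod4$. Lemma \ref{necessary} and Theorem \ref{dense} give the assertion for $u\geq\max\{v_1,1/\eps\}$.

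(3) Apply (2) with $g=1$ or $g=k$, and $u=v/g$. Take all translates of the members of the family as blocks. If $g=k$, add the cosets of the subgroup of order $k$.
\end{proof}

\end{document}
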